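\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}

\title{A Short Proof of the Recovery Guarantee for\\ Compressed Sensing with Parallel Acquisition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The nonuniform recovery guarantees of Chun \& Adcock for multi-sensor compressed sensing all derive from one abstract theorem, which bounds the number of measurements needed by basis pursuit in terms of a coherence local to the signal support. We give a short proof of this theorem, with explicit constants, that quotes nothing beyond the scalar Bernstein inequality. Earlier proofs combine a dual certificate for the sign vector with matrix and vector concentration estimates for the sensing matrix. We show that these estimates are unnecessary: it is enough to apply the same certificate construction to the discrete Fourier basis of the support as well, and to use Parseval's identity. As a separate application, we reduce the log factor in the theorem to a single logarithm.
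\end{abstract}

\section{Introduction}

In compressed sensing (CS) one seeks an approximately sparse vector $x\in\bbC^N$ given the data
\[
y=Ax+e,\qquad A\in\bbC^{m\times N},\qquad \|e\|_2\le\eta .
\]
When several sensors observe $x$ at once, as in parallel MRI, the rows of $A$ may come in dependent groups. The number of measurements required then depends on where the large entries of $x$ lie, and not only on how many there are. Chun \& Adcock \cite{CA} captured both effects in one abstract theorem, from which they deduced their guarantees for distinct and identical sampling. Our aim here is to prove that theorem by more elementary means.

\subsection{Measurement model and recovery algorithm}

Let $F$ be a distribution on $\bbC^{N\times D}$ that is \emph{isotropic}, meaning that $\bbE(BB^*)=I$ for $B\sim F$. Given independent draws $B_1,\ldots,B_p$ from $F$, set
\begin{equation}\label{eq:A}
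A=\frac1{\sqrt p}\begin{bmatrix}B_1^*\\ \vdots\\ B_p^*\end{bmatrix}\in\bbC^{m\times N},\qquad m=pD .
\end{equation}
The signal is estimated by basis pursuit:
\begin{equation}\label{eq:BP}
\min_{z\in\bbC^N}\|z\|_1\quad\text{subject to}\quad\|Az-y\|_2\le\eta .
\end{equation}

\subsection{Contributions}

Let $\Delta$ be the approximate support of $x$ and let $s=|\Delta|$. The proof in \cite{CA} verifies the five hypotheses of the inexact duality theorem \cite[Thm.~4.33]{FR}. Three of them concern a dual certificate for the signs of $x$ on $\Delta$. The other two say that the columns of $A$ indexed by $\Delta$ are well conditioned and are weakly correlated with the remaining columns. These two are obtained from the matrix Bernstein inequality and from a vector-valued consequence of Talagrand's inequality. Altogether, four concentration lemmas are used.

Our main observation is that the certificate construction can do the work of those two hypotheses. The construction applies to any fixed vector on $\Delta$ with entries bounded by one. The $s$ unnormalized Fourier vectors on $\Delta$ are of this kind, and by Parseval's identity the Euclidean norm of any vector on $\Delta$ is at most the largest modulus of its inner products with them. Certifying $s+1$ vectors in place of one therefore controls the whole error, at the cost of a union bound.

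This removes matrix and vector concentration from the proof. The duality theorem is replaced by the sum of two elementary inequalities (Lemma~\ref{l:test}), and the four concentration lemmas by one scalar tail bound (Lemma~\ref{l:tail}). The certificate is still built iteratively, but all steps follow one rule, whereas \cite{CA} uses separate parameters for the early and late steps. The complete proof is in \S\ref{s:proof}.

The same reduction also leads to a smaller log factor (Theorem~\ref{t:sharp}). This refinement is proved in \S\ref{s:sharp} and plays no part in the proof of the main theorem.

\subsection{Relation to previous work}

The iteration in \S\ref{ss:construction} is the golfing scheme of Gross \cite{Gross}, which Cand\`es \& Plan \cite{CP} brought to CS. Batches of unequal size already occur in those works. Measuring the residual in the $\ell^\infty$-norm, as we do, follows Adcock, Hansen, Poon \& Roman \cite{AHPR}, Boyer, Bigot \& Weiss \cite{BBW} and \cite{CA}. The last two are the closest to this paper. The theorem of \cite{BBW} concerns exact recovery and has the log factor $\log(s)\log(N/\epsilon)$. The later guarantees of Adcock, Boyer \& Brugiapaglia \cite{ABB} assume that $x$ has random signs, so they do not cover the theorem considered here.

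For matrix completion, Hariri \cite{Hariri} and Yan et al.\ \cite{Yan} have recently removed the extra logarithm caused by golfing. In \S\ref{s:sharp} we use the construction of \cite{Yan}, which averages over permutations of the sample and, following Cand\`es \& Tao \cite{CT}, estimates the term of degree $k$ by a moment of order proportional to $1/k$. What we add there is the moment bound needed under local coherence.

These earlier proofs all establish separately that the measurements are well conditioned on the support or tangent space. We are not aware of a previous use of additional certificates to avoid that step.

\section{Abstract framework and main result}

\subsection{Notation}

The symbol $\|\cdot\|_q$ stands for the $\ell^q$-norm and the operator norm it induces, $e_1,\ldots,e_N$ are the coordinate vectors, and $\preceq$ is the positive semidefinite order. Logarithms are natural. For $J\subseteq\{1,\ldots,N\}$, $P_J$ is the orthogonal projection onto the coordinates in $J$. The set $\Delta$ is fixed throughout, and we abbreviate
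\[
P=P_\Delta,\qquad P^\perp=I-P,\qquad \|h\|_\Delta=\|Ph\|_2+\|P^\perp h\|_1 .
\]
Note that $\|h\|_2\le\|h\|_\Delta$. The complex sign $\sgn$ acts entrywise, with $\sgn(0)=0$.

\subsection{Coherence definitions}

\begin{definition}[Local coherence \cite{CA}]
The local coherence $\Gamma=\Gamma(F,\Delta)$ is the least number such that, for $B\sim F$,
\begin{equation}\label{eq:Gamma}
\|BB^*P\|_\infty\le\Gamma\ \text{ almost surely},\qquad
\bbE|e_j^*BB^*Pv|^2\le\Gamma\|v\|_\infty^2\ \text{ for all $j$ and all $v\in\bbC^N$}.
\end{equation}
\end{definition}

We have $\Gamma\ge1$, because $\bbE(e_j^*BB^*Pe_j)=1$ for $j\in\Delta$.

\subsection{Main theorem}

\begin{theorem}[Abstract recovery guarantee of Chun \& Adcock]\label{t:main}
Let $F$ be an isotropic distribution on $\bbC^{N\times D}$ and let $A$ be as in \eqref{eq:A}. Fix $x\in\bbC^N$, $0<\epsilon<1$ and $\Delta\subseteq\{1,\ldots,N\}$ with $s=|\Delta|\ge2$. Suppose that
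\begin{equation}\label{eq:m}
m\ge 2^{14}\cdot D\cdot\Gamma(F,\Delta)\cdot L,\qquad L=\log(N/\epsilon)+\log(s)\log(s/\epsilon).
\end{equation}
Then the following holds with probability at least $1-\epsilon$. For all $\eta\ge0$ and $y=Ax+e$ with $\|e\|_2\le\eta$, every minimizer $\hat x$ of \eqref{eq:BP} satisfies
\begin{equation}\label{eq:err}
\|x-\hat x\|_2\le\|x-\hat x\|_\Delta\le 6\|x-P_\Delta x\|_1+60\sqrt s\,\eta .
\end{equation}
\end{theorem}

\begin{remark}
This is the main theorem of \cite{CA}, with the same coherence, log factor and error terms. The constants, unspecified there, are explicit here, and the hypothesis $pD\le N$ made there is not needed. All the corollaries of \cite{CA} for distinct and identical sampling therefore follow unchanged.
\end{remark}

\begin{theorem}[A single logarithm]\label{t:sharp}
There is an absolute constant $c>0$ such that Theorem~\ref{t:main} remains true when \eqref{eq:m} is replaced by $m\ge c\cdot D\cdot\Gamma(F,\Delta)\cdot\log(N/\epsilon)$.
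\end{theorem}

\begin{remark}
For exact recovery from blocks of an isometry, a bound of this form is suggested without proof in the arXiv version of \cite{BBW}. The remaining logarithm cannot be dropped in general. If $B=\sqrt N e_j$ with $j$ uniform and $\Delta=\{1,\ldots,N\}$, then $\Gamma=N$, and it takes of order $N\log N$ draws to see every coordinate.
\end{remark}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

We first reduce the theorem to one inequality for each of $s+1$ fixed vectors. We then prove that inequality for an arbitrary fixed vector on $\Delta$ with entries bounded by one.

\subsection{Test vectors}

We say that $A$ \emph{certifies} a vector $z\in\bbC^N$ if
\begin{equation}\label{eq:cert}
|\ip{z}{h}|\le5\sqrt s\,\|Ah\|_2+\tfrac13\|h\|_\Delta\qquad\text{for all }h\in\bbC^N .
\end{equation}
Write $\Delta=\{j_1,\ldots,j_s\}$ and define
\[
z_0=\sgn(Px),\qquad z_l=\sum_{a=1}^s\exp(2\pi\mathrm{i}\,al/s)\,e_{j_a},\quad l=1,\ldots,s .
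\]
These vectors do not depend on $A$, are supported in $\Delta$, and have $\ell^\infty$-norm at most one.

\begin{lemma}\label{l:test}
If $A$ certifies $z_0,\ldots,z_s$, then \eqref{eq:err} holds.
\end{lemma}

\begin{proof}
Let $h=\hat x-x$. Both $x$ and $\hat x$ are feasible, so $\|Ah\|_2\le2\eta$. Parseval's identity reads $\frac1s\sum_{l=1}^s|\ip{z_l}{h}|^2=\|Ph\|_2^2$. Hence, for some $l$,
\begin{equation}\label{eq:on}
\|Ph\|_2\le|\ip{z_l}{h}| .
\end{equation}
Since $\hat x$ is a minimizer,
\[
\|Px\|_1+\|P^\perp x\|_1\ge\|x+h\|_1\ge\operatorname{Re}\ip{z_0}{x+h}+\|P^\perp h\|_1-\|P^\perp x\|_1 .
\]
As $\ip{z_0}{x}=\|Px\|_1$, this gives
\begin{equation}\label{eq:off}
\|P^\perp h\|_1\le|\ip{z_0}{h}|+2\|P^\perp x\|_1 .
\end{equation}
Add \eqref{eq:on} and \eqref{eq:off}, and apply \eqref{eq:cert} to $z_l$ and $z_0$. The result is
\[
\|h\|_\Delta\le20\sqrt s\,\eta+\tfrac23\|h\|_\Delta+2\|P^\perp x\|_1,
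\]
which rearranges to \eqref{eq:err}.
\end{proof}

\subsection{Technical lemma}

We use Bernstein's inequality in its classical form (see \cite[Chpt.~7]{FR}). If $\xi_1,\ldots,\xi_n$ are independent, real and centered, with $|\xi_i|\le M$ and $\bbE\xi_i^2\le\sigma^2$, then
\[
\bbP\Big(\Big|\frac1n\sum_{i=1}^n\xi_i\Big|\ge u\Big)\le2\exp\Big(-\frac{nu^2/2}{\sigma^2+Mu/3}\Big),\qquad u>0 .
\]

\begin{lemma}\label{l:tail}
Let $G$ be the average of $n$ independent copies of $BB^*$, where $B\sim F$. For a fixed vector $v$ supported in $\Delta$, any $j\in\{1,\ldots,N\}$ and any $t\ge1/8$,
\[
\bbP\big(|e_j^*(I-G)v|>t\|v\|_\infty\big)\le4\exp\Big(-\frac{nt}{34\,\Gamma}\Big).
\]
\end{lemma}

\begin{proof}
We may assume that $\|v\|_\infty=1$. By isotropy, $\xi=e_j^*(I-BB^*)v$ is centered. By \eqref{eq:Gamma}, $|\xi|\le1+\Gamma\le2\Gamma$ and $\bbE|\xi|^2\le\Gamma$. Bernstein's inequality, applied to the real and imaginary parts with $u=t/\sqrt2$, bounds the probability by $4\exp\big(-nt^2/((4+2t)\Gamma)\big)$. Finally, $4+2t\le34t$.
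\end{proof}

\subsection{Certificate construction}\label{ss:construction}

Fix $z$ supported in $\Delta$ with $\|z\|_\infty\le1$. By Lemma~\ref{l:test} and the union bound, it suffices to show that $A$ certifies $z$ with probability at least $1-\epsilon/(s+1)$.

\subsubsection{Setup}

Let $K=\lceil\log s\rceil$, so that $K\le2\log s$ and $K\le s-1$. Choose $K$ disjoint batches of indices in $\{1,\ldots,p\}$, of sizes
\begin{equation}\label{eq:pk}
p_k=\Big\lfloor\frac p2\Big(\frac1K+\frac1{2^k}\Big)\Big\rfloor\ge\frac p4\Big(\frac1K+\frac1{2^k}\Big),\qquad k=1,\ldots,K .
\end{equation}
These sizes sum to at most $p$, and the inequality holds because \eqref{eq:m} gives $p\ge2K$. Let $G_k$ be the average of $B_iB_i^*$ over the $k$th batch, and define
\[
v_0=z,\qquad r_k=(I-G_k)v_{k-1},\qquad v_k=Pr_k .
\]
Summing the identities $v_{k-1}-v_k=G_kv_{k-1}+P^\perp r_k$ gives
\begin{equation}\label{eq:tele}
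z=\sum_{k=1}^KG_kv_{k-1}+\sum_{k=1}^KP^\perp r_k+v_K .
\end{equation}
Let $E$ be the event that
\[
\|v_k\|_\infty\le\frac18\|v_{k-1}\|_\infty\quad\text{and}\quad\|r_k\|_\infty\le\frac{2^k}8\|v_{k-1}\|_\infty,\qquad k=1,\ldots,K .
\]

\subsubsection{Event $E$ implies \eqref{eq:cert}}

On $E$ we have $\|v_k\|_\infty\le8^{-k}$ and $\|r_k\|_\infty\le4^{-k}$. Take the inner product of \eqref{eq:tele} with any $h\in\bbC^N$. The last two terms contribute at most $\frac13\|P^\perp h\|_1+\frac13\|Ph\|_2=\frac13\|h\|_\Delta$, because
\[
\sum_{k=1}^K\|r_k\|_\infty\le\frac13,\qquad\|v_K\|_2\le\sqrt s\,8^{-K}\le(\sqrt{\mathrm e}/8)^K\le\frac13 .
\]
For the first term, note that $0\preceq G_k\preceq(p/p_k)A^*A\preceq2^{k+2}A^*A$ and
\[
\ip{G_kv_{k-1}}{v_{k-1}}=\ip{v_{k-1}-v_k}{v_{k-1}}\le2s\cdot64^{1-k}.
\]
The Cauchy--Schwarz inequality for the form $\ip{G_k\,\cdot}{\cdot}$ now yields
\[
\sum_{k=1}^K|\ip{G_kv_{k-1}}{h}|\le4\sqrt s\,\|Ah\|_2\sum_{k\ge1}(\sqrt2/8)^{k-1}\le5\sqrt s\,\|Ah\|_2 .
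\]
Thus $A$ certifies $z$.

\subsubsection{Probability of event $E$}

The vector $v_{k-1}$ depends only on the earlier batches, so it is independent of $G_k$. Condition on it and apply Lemma~\ref{l:tail}, first with $t=1/8$ for $j\in\Delta$ and then with $t=2^k/8$ for all $j$. By \eqref{eq:pk} and the union bound,
\[
\bbP(E^c)\le4Ks\exp\Big(-\frac{p}{1088\,K\Gamma}\Big)+4KN\exp\Big(-\frac p{1088\,\Gamma}\Big).
\]
Condition \eqref{eq:m} gives $p\ge12\cdot1088\,\Gamma L$. Since $K\le2\log s$, we obtain
\[
\bbP(E^c)\le4Ks(\epsilon/s)^6+4KN(\epsilon/N)^6\le\frac{8K\epsilon}{s^5}\le\frac\epsilon{s+1},
\]
where the last step uses $8K(s+1)\le8s^2\le s^5$. Theorem~\ref{t:main} is proved.\qed

\section{Proof of Theorem \ref{t:sharp}}\label{s:sharp}

We keep Lemma~\ref{l:test}, and replace \eqref{eq:tele} by its permutation-averaged version from \cite{Yan}.

\subsection{Technical lemma}

Two further classical results are needed. The first is the Riesz--Thorin theorem: a linear map with norm at most $M_2$ between complex $L^2$ spaces and at most $M_\infty$ between the corresponding $L^\infty$ spaces has norm at most $M_2^{2/q}M_\infty^{1-2/q}$ between the $L^q$ spaces, for $q\ge2$. The second is Rosenthal's inequality, in the following consequence of \cite[Thm.~4.1]{Pinelis}. There is an absolute constant $c_0$ such that, for $q\ge2$ and independent copies $\xi_i$ of a centered complex random variable $\xi$,
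\begin{equation}\label{eq:Ros}
\bbE\Big|\sum_{i=1}^n\xi_i\Big|^q\le c_0^q\Big(\big(qn\,\bbE|\xi|^2\big)^{q/2}+q^qn\,\bbE|\xi|^q\Big).
\end{equation}

\begin{lemma}\label{l:moment}
Let $G$ and $v$ be as in Lemma~\ref{l:tail}, let $q\ge2$ and suppose that $n\ge2q\Gamma$. If $J$ is either $\Delta$ or a singleton, then
\[
\bbE\|P_J(I-G)v\|_q^q\le(8c_0^2q\Gamma/n)^{q/2}\|v\|_q^q .
\]
\end{lemma}

\begin{proof}
Let $Y=P_J(I-BB^*)P$. For every $u$ supported in $\Delta$,
\[
\|Yu\|_\infty\le2\Gamma\|u\|_\infty\ \text{ a.s.},\qquad\max_j\bbE|e_j^*Yu|^2\le\Gamma\|u\|_\infty^2,\qquad\bbE\|Yu\|_2^2\le\Gamma\|u\|_2^2 .
\]
The first two bounds follow from \eqref{eq:Gamma}, and for a singleton the third follows from the second. For $J=\Delta$, the eigenvalues of $X=PBB^*P$ lie in $[0,\Gamma]$, since $X\succeq0$ and $\|X\|_\infty\le\Gamma$. Hence $\bbE\|Yu\|_2^2\le\bbE\|Xu\|_2^2\le\Gamma\,\bbE\ip{Xu}{u}=\Gamma\|u\|_2^2$.

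Riesz--Thorin interpolation between the first and third bounds gives
\[
\sum_j\bbE|e_j^*Yv|^q\le(2\Gamma)^{q-1}\|v\|_q^q .
\]
Next, choose random variables $g_j$ with $\bbE|g_j|^2\le1$ and $\bbE(g_je_j^*Yv)=(\bbE|e_j^*Yv|^2)^{1/2}$. By the second and third bounds, the map $u\mapsto(\bbE(g_je_j^*Yu))_j$ has norm at most $\sqrt\Gamma$ on $\ell^\infty$ and on $\ell^2$, and hence on $\ell^q$. Evaluating it at $v$ gives
\[
\sum_j(\bbE|e_j^*Yv|^2)^{q/2}\le\Gamma^{q/2}\|v\|_q^q .
\]
Applying \eqref{eq:Ros} to each coordinate and summing, we get
\[
\bbE\|P_J(I-G)v\|_q^q\le c_0^q\big((q\Gamma/n)^{q/2}+q(2q\Gamma/n)^{q-1}\big)\|v\|_q^q .
\]
The lemma follows because $2q\Gamma/n\le1$, $q-1\ge q/2$ and $1+q\le2^q$.
\end{proof}

\subsection{Certificate construction}

Let $z$ and $K$ be as in \S\ref{ss:construction}. Again it suffices to certify $z$ with probability at least $1-\epsilon/(s+1)$.

\subsubsection{Setup}

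For each $k\le K$ and each ordering of $B_1,\ldots,B_p$, form $k$ consecutive batches of size $n=\lfloor p/k\rfloor\ge p/(2k)$. Let $G_{k,1},\ldots,G_{k,k}$ be the averages of $B_iB_i^*$ over these batches, and set
\[
u_k=P(I-G_{k,k-1})\cdots P(I-G_{k,1})z,\qquad w_k=(I-G_{k,k})u_k ,
\]
with $u_1=z$. A bar will denote the average over all $p!$ orderings. On expanding the batch averages, we see that for $k<K$ both $\overline{u_{k+1}}$ and $P\overline{w_k}$ equal the average of
\[
P(I-B_{i_k}B_{i_k}^*)\cdots P(I-B_{i_1}B_{i_1}^*)z
\]
over all $k$-tuples of distinct indices. The identities $\overline{u_k}=\overline{G_{k,k}u_k}+\overline{w_k}$ therefore telescope to
\begin{equation}\label{eq:tele2}
z=\sum_{k=1}^K\overline{G_{k,k}u_k}+\sum_{k=1}^KP^\perp\overline{w_k}+P\overline{w_K}.
\end{equation}
Let $E'$ be the event that $\overline{\|u_k\|_\infty}\le8^{1-k}$ and $\overline{\|w_k\|_\infty}\le8^{-k}$ for $k=1,\ldots,K$.

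\subsubsection{Event $E'$ implies \eqref{eq:cert}}

As before, the last two terms of \eqref{eq:tele2} contribute at most $\frac13\|h\|_\Delta$ to $|\ip{z}{h}|$. For every ordering we have $0\preceq G_{k,k}\preceq2kA^*A$ and
\[
\ip{G_{k,k}u_k}{u_k}=\ip{u_k-w_k}{u_k}\le s(\|u_k\|_\infty+\|w_k\|_\infty)^2 .
\]
Apply Cauchy--Schwarz for each ordering and then average. The first term contributes at most $\sum_{k\ge1}9\cdot8^{-k}\sqrt{2ks}\,\|Ah\|_2\le3\sqrt s\,\|Ah\|_2$, so $A$ certifies $z$.

\subsubsection{Probability of event $E'$}

Let $\ell=4\log(N/\epsilon)\ge2K$. Fix $k$ and take $q=\ell/k\ge2$. Then $q\Gamma/n\le2\ell\Gamma/p\le8/c$. If $c$ is large enough, Lemma~\ref{l:moment} applies and its factor is at most $\delta^q$, where $\delta=\mathrm e^{-3}/8$. For a fixed ordering the batches are independent. We apply the lemma conditionally, with $J=\Delta$ for the first $k-1$ batches and with each of the $N$ singletons for the last, to obtain
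\[
\bbE\|u_k\|_q^q\le s\,\delta^{q(k-1)},\qquad\bbE\|w_k\|_q^q\le Ns\,\delta^{qk}.
\]
By Jensen's inequality, the same bounds hold for the $q$th moments of $\overline{\|u_k\|_\infty}$ and $\overline{\|w_k\|_\infty}$. The condition on $u_1$ always holds. Since $qk=\ell$, and $q(k-1)\ge\ell/2$ for $k\ge2$, Markov's inequality shows that each other condition in $E'$ fails with probability at most $N^2\mathrm e^{-3\ell/2}\le\epsilon/s^4$. Hence $E'$ fails with probability at most $2K\epsilon/s^4\le\epsilon/(s+1)$. Theorem~\ref{t:sharp} is proved.\qed

\section{Conclusions and challenges}

The abstract recovery guarantee for parallel acquisition follows from a scalar tail bound, a telescoping sum and Parseval's identity. The distribution $F$ enters \S\ref{s:proof} only through Lemma~\ref{l:tail}, so the argument also applies to unbounded ensembles that satisfy the conclusion of that lemma for some $\Gamma\ge1$.

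We have not optimized the constants. Nor have we addressed the factor $\sqrt s$ by which \eqref{eq:err} exceeds the error bounds available under the restricted isometry property, an issue raised in \cite{CA}. It would also be of interest to know whether a small family of test vectors can replace the conditioning estimate in low-rank matrix recovery.

\end{document}
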